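\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\boldsymbol E}
\newcommand{\PP}{\boldsymbol P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}{\boldsymbol I}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Complexity of random smooth functions]{Complexity of random smooth functions: the range and the rate of universality}
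\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicolaescu showed that the expected distribution of critical values of a Gaussian combination of the Laplace eigenfunctions with eigenvalues $\le L^2$ on a compact manifold has a universal limit. We determine which i.i.d.\ coefficients of mean zero and variance one can replace the Gaussian ones: the theorem holds on every smooth manifold if and only if their distribution function is H\"older continuous. In particular, it fails for random signs. On the other hand, the empirical distribution of critical values converges almost surely to the universal limit for every law of mean zero and variance one. For Gaussian coefficients we prove that the expected distribution converges in total variation at the rate $L^{-2}$, and that this rate is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Overview}

This paper is about the scope of the universality theorem of \cite{N1}, according to which the critical values of a Gaussian random function of high frequency are distributed, on average, in the same way on all compact manifolds of a given dimension. We ask how much of the Gaussian hypothesis is needed, whether the average describes an individual function, and how fast the limit is reached.

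\subsection{The setup}
Let $(M,g)$ be a smooth, closed, connected Riemann manifold of dimension $m\ge2$ and volume $1$. An \emph{eigenbasis} is a real orthonormal basis $(\Psi_k)_{k\ge0}$ of $L^2(M)$ such that $\Delta_g\Psi_k=\lambda_k\Psi_k$ and $\lambda_0\le\lambda_1\le\cdots$. The H\"ormander--Weyl law reads
\begin{equation}\label{eq:weyl}
n=n(L):=\#\{k;\ \lambda_k\le L^2\}=s_mL^m+O(L^{m-1}),\qquad s_m:=\frac{(4\pi)^{-m/2}}{\Gamma(1+\frac m2)}.
\end{equation}
Let $\xi,\xi_0,\xi_1,\dots$ be independent random variables with a common law $\nu$. \emph{Throughout, $\nu$ has mean $0$ and variance $1$.} We study the random functions
\[
u^L=\sum_{\lambda_k\le L^2}\xi_k\Psi_k .
\]
Denote by $\Cr(u)$ the set of all critical points of $u$. If $p\in\Cr(u)$ is nondegenerate, $\ind p$ is its Morse index; otherwise we put $\ind p=*$. Define a random measure on $M\times\R\times\{0,\dots,m,*\}$ by
\[
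\mu^L:=\frac1n\sum_{p\in\Cr(u^L)}\delta_{(p,\ u^L(p)/\sqrt n,\ \ind p)},
\]
and let $\tau^L$ be its marginal on $\R$. Thus $\tau^L$ is the rescaled \emph{variational complexity} of $u^L$. These measures may be infinite.

To describe the limit, let $A$ be a centered Gaussian symmetric $m\times m$ matrix with
\[
\E(a_{ij}a_{kl})=-\frac{2}{m+2}\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk},
\]
and put $A_t=A-t\sqrt{\frac{m+4}{m+2}}\,\one_m$. Writing $\I$ for indicator functions, we set
\begin{equation}\label{eq:q}
q_i(t):=\Bigl(\frac2{m+4}\Bigr)^{\frac m2}\Gamma\Bigl(1+\frac m2\Bigr)\E\bigl(|\det A_t|\,\I_{\{\ind A_t=i\}}\bigr)\frac{e^{-t^2/2}}{\sqrt{2\pi}},
\end{equation}
\[
\mu^\infty:=|dV_g|\otimes\sum_{i=0}^m q_i(t)dt\otimes\delta_i,\qquad C_m\sigma_m:=\sum_{i=0}^mq_i(t)dt,
\]
where the constant $C_m$ makes $\sigma_m$ a probability measure.

In this notation, the results of \cite[Thm.~1.3, Cor.~1.4]{N1} and \cite{N2} say that
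\begin{equation}\label{eq:N}
\E(\tau^L)\to C_m\sigma_m\quad\text{weakly as }L\to\infty
\end{equation}
when $\nu$ is Gaussian. There $\sigma_m$ is characterized as follows. After convolution with the centered Gaussian of variance $\frac2{m+2}$ and rescaling by $\sqrt{(m+2)/(m+4)}$, it has a density proportional to $e^{-t^2/4}$ times the mean eigenvalue density of the ensemble $\mathrm{GOE}_{m+1}$ with off-diagonal variance $1$. The statements in \cite{N1} about $u^L$ plus an independent Gaussian constant follow from \eqref{eq:N} by convolution.

\subsection{Statements of the main results}
We say that $\nu$ is \emph{H\"older} if there are $\alpha\in(0,1]$ and $C>0$ such that $\nu(I)\le C|I|^\alpha$ for every interval $I$. This class contains the laws with a bounded density, and also singular laws of Cantor type. It is exactly the range of validity of \eqref{eq:N}.

\begin{theorem}\label{th:mean}
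Fix $m\ge2$ and $\nu$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The law $\nu$ is H\"older.
\item[(ii)] For every $(M,g)$ of dimension $m$ and every eigenbasis, the measure $\E(\tau^L)$ is finite for large $L$ and converges weakly to $C_m\sigma_m$.
\item[(iii)] For every $(M,g)$ of dimension $m$ and every eigenbasis, the expected number of nondegenerate critical points of $u^L$ is $O(n)$ as $L\to\infty$.
\end{enumerate}
If they hold, then $\int\varphi\,d\mu^L\to\int\varphi\,d\mu^\infty$ in $p$-th mean for every bounded continuous $\varphi$ and every $p<\infty$.
\end{theorem}

So the expectation is not universal for random signs, nor even for all absolutely continuous laws. Only rare events are responsible for this, as the next result shows.

\begin{theorem}\label{th:as}
For every $(M,g)$, every eigenbasis and every $\nu$, the following holds almost surely: the set $\Cr(u^L)$ is finite for all large $L$, and $\mu^L\to\mu^\infty$ weakly. In particular,
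\[
\frac{\#\Cr(u^L)}{n}\to C_m\quad\text{and}\quad\tau^L\to C_m\sigma_m\qquad\text{a.s.}
\]
\end{theorem}

We finally return to Gaussian coefficients. The covariance estimates of \cite{N1} have a relative error $O(L^{-1})$, which cannot be improved in general. It turns out that this error does not affect $\E(\tau^L)$ to first order.

\begin{theorem}\label{th:rate}
If $\nu$ is Gaussian, then on every $(M,g)$
\[
\bigl\|\E(\tau^L)-C_m\sigma_m\bigr\|_{TV}=O(L^{-2}).
\]
On the round sphere the left-hand side is at least $cL^{-2}$ for some $c>0$ and all large $L$.
\end{theorem}

It follows that $\E\,\#\Cr(u^L)=C_mn+O(L^{m-2})$. On any surface, for example, the expected number of critical points is $\frac{4}{3\sqrt3}\,n+O(1)$. It is essential here to normalize by $n$ rather than by $s_mL^m$.

\subsection{Related results}
In the Gaussian setting, \eqref{eq:N} was extended to smooth spectral weights in \cite{N3}. Formulas such as \eqref{eq:q} for isotropic fields are due to Cheng and Schwartzman \cite{CS}, and Canzani and Hanin \cite{CH} treat the critical points of monochromatic waves. Strong laws of large numbers for critical points were proved by Fu and Nicolaescu \cite{FN} for smooth weights on flat tori, and by Ancona, Gass, Letendre and Stecconi \cite{AGLS}, together with central limit theorems, under a square integrability condition on the correlations. All these works rely on Gaussian Kac--Rice formulas.

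The results for general coefficients that we know of concern a single equation. For real zeros of trigonometric polynomials see Flasche \cite{Fl} and, for almost sure convergence, Angst and Poly \cite{AP}. The closest work to ours is that of Kabluchko, Sartori and Wigman \cite{KSW}, who prove that the expected nodal volume on a real analytic manifold is universal for every $\nu$. In these settings the quantity of interest obeys a deterministic upper bound. There is no such bound for critical points on a smooth manifold: Buhovsky, Logunov and Sodin \cite{BLS} constructed eigenfunctions with infinitely many isolated critical points. Our counterexamples use metrics of the same type as theirs.

Several ideas in the proofs are borrowed. Averaging local counts over the base point is the method of Nazarov and Sodin \cite{NS}. Combining it with an almost sure limit theorem of Salem--Zygmund type is the strategy of \cite{AP}, which Gass \cite{Ga} applied to Gaussian nodal volumes on manifolds. The algebraic sets in Appendix \ref{a:bezout} are those of Tougeron's theorem \cite{To} that finite multiplicity holds in general. Lemma \ref{l:cluster} is a smooth counterpart of estimates of Binyamini and Novikov \cite{BN} for holomorphic maps. We prove it by Kergin interpolation, which was used in \cite{AL,GS} to bound moments of Gaussian zero counts. The passage to Taylor polynomials on small balls follows Yomdin; see \cite{YC}.

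\subsection{Organization of the paper}
At the scale $1/L$ the function $u^L$ is almost surely close in law to a Gaussian field (Subsection \ref{s:local}). The difficulty is to show that a small part of $M$ cannot carry many critical points. For this we use a deterministic inequality (Subsection \ref{s:bezout}) that bounds the local count by an \emph{arbitrarily small} negative power of the distance from the jets of the function to an algebraic set of \emph{arbitrarily large} codimension. This distance is estimated in Subsection \ref{s:anti}, and Theorem \ref{th:as} is deduced in Subsection \ref{s:as}. Theorem \ref{th:mean} is proved in Subsections \ref{s:suff} and \ref{s:nec}. The proof of Theorem \ref{th:rate} is in Subsection \ref{s:rate}. The appendices contain the proof of the deterministic inequality and a concentration estimate.

\section{Proofs}

Positive constants $c,C$ may depend on $(M,g)$, on $\nu$ and on parameters declared fixed, but not on $L$, which is always assumed large. We denote by $B_r$ the closed ball of radius $r$ centered at $0\in\R^m$.

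\subsection{A B\'ezout type inequality}\label{s:bezout}
Let $\cP_\ell$ be the space of real polynomials of degree $\le\ell$ on $\R^m$, with a Euclidean norm. Let $j^\ell_yf\in\cP_\ell$ be the Taylor polynomial at $0$ of $z\mapsto f(y+z)$.

\begin{proposition}\label{p:bezout}
For every $D$ there are an integer $\ell$ and a real algebraic set $\Sigma\subset\cP_{\ell+1}$ of codimension at least $D$ with the following property. For every $\epsilon>0$ there exist $K\ge\ell+2$ and $C$ such that, if $f\in C^\infty(B_1)$ and $\dist(j_y^{\ell+1}f,\Sigma)\ge s>0$ for all $y\in B_1$, then
\[
\#\bigl(\Cr(f)\cap B_1\bigr)\le C\bigl(\|f\|_{C^K(B_1)}/s\bigr)^\epsilon .
\]
\end{proposition}

The proof is in Appendix \ref{a:bezout}. We will also use the following theorem of Basu, Pollack and Roy \cite{BPR}.

\smallskip
\noindent{\bf (BPR)} \emph{Let $V\subset\R^d$ be an algebraic set of dimension $\le d'$ defined by polynomials of degree $\le r$. The subsets of $V$ on which $h\ge1$ given polynomials of degree $\le r$ have prescribed signs have, altogether, at most $C(d,r)h^{d'}$ connected components.}
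\smallskip

In particular, let $d=\dim\cP_{\ell+1}$ and partition each coordinate axis of $\R^d$ into at most $h$ intervals. Then
\begin{equation}\label{eq:grid}
\text{any affine copy of $\Sigma$ meets at most $Ch^{d-D}$ of the resulting boxes.}
\end{equation}

\subsection{The local structure of $u^L$}\label{s:local}
Let $\cF$ be the bundle of orthonormal frames, that is, of isometries $e:\R^m\to T_pM$. It carries the $O(m)$-invariant probability measure $de$ that projects to $|dV_g|$. For a function $u$ on $M$ put
\[
u_e(y):=n^{-1/2}u\bigl(\exp_p(ey/L)\bigr),\quad y\in B_2,\qquad \psi_{k,e}:=(\Psi_k)_e .
\]
Let $F$ be the centered stationary Gaussian field on $\R^m$ whose spectral measure is the uniform probability on $B_1$. Since no nonzero polynomial vanishes on $B_1$, the jets of $F$ of every order are nondegenerate Gaussian vectors.

H\"ormander's estimates for the spectral function \cite{Ho} and their differentiated form \cite{Xu} give, uniformly in $e$,
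\begin{gather}
\sum_{k<n}\psi_{k,e}(y)\psi_{k,e}(z)\to\E\bigl(F(y)F(z)\bigr)\quad\text{in }C^\infty(B_2\times B_2),\label{eq:S1}\\
\|\Psi_k\|_{C^K(M)}\le C_KL^{K+\frac{m-1}2},\qquad\|\psi_{k,e}\|_{C^K(B_2)}\le C_KL^{-1/2}\qquad(k<n).\label{eq:S2}
\end{gather}
Moreover, if $u=\sum_{k<n}a_k\Psi_k$, then the Sobolev inequality on $B_2$ and elliptic regularity yield
\begin{equation}\label{eq:S3}
\int_\cF\|u_e\|^2_{C^K(B_2)}de\le\frac{C_K}n\sum_{j\le K+m}L^{-2j}\|\nabla^ju\|_{L^2}^2\le\frac{C_K'}n\sum_{k<n}a_k^2 .
\end{equation}

The measure $\mu^L$ changes only when $L^2$ crosses an eigenvalue. Up to the end of Subsection \ref{s:suff} we therefore let $L$ run through the distinct positive numbers $\sqrt{\lambda_k}$. Along this sequence $\sum L^{-m-1}<\infty$, by \eqref{eq:weyl}. Note also that
\begin{equation}\label{eq:lln}
\frac1n\sum_{k<n}\xi_k^2\to1\quad\text{a.s.}
\end{equation}

\begin{lemma}\label{l:SZ}
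Almost surely, the law of $(p,u^L_e)\in M\times C^2(B_1)$ under $de$ converges weakly to the product of $|dV_g|$ and the law of $F$.
\end{lemma}

\begin{proof}
These laws are a.s.\ tight, by \eqref{eq:lln} and \eqref{eq:S3} with $K=3$. To identify the limit points, take $h$ in a countable dense subset of $C(M)$, and let $\omega(f)=\sum_j\theta_jf(y_j)$ be a finite sum with rational $\theta_j$ and $y_j\in B_1$. For $u=\sum_{k<n}a_k\Psi_k$ put
\[
G_L(a)=\int_\cF h(p)e^{i\omega(u_e)}de .
\]
It suffices to show that a.s.\ $G_L((\xi_k))\to e^{-v/2}\int_Mh$, where $v=\E\,\omega(F)^2$.

For a positive integer $T$ let $\xi_k^T$ be the variable $\xi_k\I_{\{|\xi_k|\le T\}}$ minus its mean, and let $b_T$ be its variance. By \eqref{eq:S1}, \eqref{eq:S2} and Lindeberg's theorem, applied for each $e$, we have $\E\,G_L((\xi_k^T))\to e^{-b_Tv/2}\int_Mh$. By \eqref{eq:S3}, Lemma \ref{l:conc} and the Borel--Cantelli lemma, $G_L((\xi_k^T))$ has the same limit a.s. Finally, \eqref{eq:S3} and the law of large numbers give
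\[
\limsup_{L\to\infty}\bigl|G_L((\xi_k))-G_L((\xi_k^T))\bigr|\le C\bigl(\E|\xi_0-\xi_0^T|^2\bigr)^{1/2}\quad\text{a.s.}
\]
Now let $T\to\infty$.
\end{proof}

\subsection{The distance from the jets to $\Sigma$}\label{s:anti}
Fix $D\ge2$, take $\ell,\Sigma$ from Proposition \ref{p:bezout}, and identify $\cP_{\ell+1}$ with $\R^d$. For $(e,y)\in\cZ:=\cF\times B_2$ set
\[
v_k=j_y^{\ell+1}\psi_{k,e},\qquad J(e,y)=j_y^{\ell+1}u^L_e=\sum_{k<n}\xi_kv_k,\qquad\rho(e,y)=\dist\bigl(J(e,y),\Sigma\bigr).
\]
By \eqref{eq:S1} and \eqref{eq:S2} we have, uniformly on $\cZ$,
\begin{equation}\label{eq:frame}
c\one_d\le\sum_{k<n}v_kv_k^{\top}\le C\one_d,\qquad|v_k|\le CL^{-1/2}.
\end{equation}

We use the classical device of extracting a Bernoulli component from $\nu$; see \cite{AGKW}. Let $\xi'$ be an independent copy of $\xi$ and fix $T$ with $\PP(0<|\xi-\xi'|\le2T)>0$. Put $(\eta,\zeta)=(\frac{\xi+\xi'}2,\frac{\xi-\xi'}2)$ if $|\xi-\xi'|\le2T$, and $(\eta,\zeta)=(\xi,0)$ otherwise. Both $\eta+\zeta$ and $\eta-\zeta$ have law $\nu$. Hence we may assume that
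\[
\xi_k=\eta_k+\varepsilon_k\zeta_k,
\]
where the $(\eta_k,\zeta_k)$ are independent copies of $(\eta,\zeta)$, and the $\varepsilon_k$ are independent uniform signs, independent of the $\sigma$-algebra $\cG$ generated by these pairs. Here $|\zeta_k|\le T$ and $\E\zeta_k^2>0$.

\begin{lemma}\label{l:anti}
The following estimates are uniform in $(e,y)\in\cZ$.

\noindent{\rm(a)} There is an event $\Omega(e,y)\in\cG$ of probability at most $Ce^{-cL}$ such that
\[
\PP\bigl(\rho(e,y)\le s\mid\cG\bigr)\le Cs^{D-1}+\I_{\Omega(e,y)}\qquad\text{for } s\ge L^{-1/2}.
\]
In particular, $\PP(\rho(e,y)\le s)\le Cs^{D-1}$ for these $s$.

\noindent{\rm(b)} If $\nu$ is H\"older with exponent $\alpha$, then $\PP(\rho(e,y)\le s)\le Cs^{\alpha(D-1)/(2m)}$ for all $s>0$.
\end{lemma}

\begin{proof}
We may assume $s\le1$.

(a) By \eqref{eq:frame}, $\sum|v_k|^4\le C/L$. Hoeffding's inequality, applied to each entry, shows that for some $c_0>0$ the event $\Omega(e,y)$ on which the inequality $\sum\zeta_k^2v_kv_k^\top\ge c_0\one_d$ fails has probability at most $Ce^{-cL}$.

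Condition on $\cG$, outside this event. Then $J=w+S$, where $w$ is fixed and $S=\sum\varepsilon_k\zeta_kv_k$. If $|\theta|\le c/s$ with $c$ small, then $|\zeta_k\langle\theta,v_k\rangle|\le1$ for all $k$, so
\[
\bigl|\E e^{i\langle\theta,S\rangle}\bigr|=\prod_k\bigl|\cos(\zeta_k\langle\theta,v_k\rangle)\bigr|\le e^{-c_0|\theta|^2/2}.
\]
Esseen's inequality \cite{Es} now gives
\[
\sup_z\PP(|S-z|\le s)\le Cs^d\int_{|\theta|\le c/s}\bigl|\E e^{i\langle\theta,S\rangle}\bigr|d\theta\le Cs^d .
\]
Let $R=s^{-1/d}$. By \eqref{eq:grid}, the set $\{z;\ |z|\le R,\ \dist(w+z,\Sigma)\le s\}$ is covered by $C(R/s)^{d-D}$ balls of radius $s$, with $C$ \emph{independent of} $w$. Hoeffding's inequality gives $\PP(|S|>R)\le Ce^{-cR^2}$. The conditional probability is therefore at most $CR^ds^D+Ce^{-cR^2}\le Cs^{D-1}$.

(b) For $s\ge L^{-m}$ this follows from (a), because $\max(s,L^{-1/2})\le s^{1/(2m)}$. Let $s<L^{-m}$. Choose $k_1,\dots,k_d$ so that the matrix $V$ with columns $v_{k_1},\dots,v_{k_d}$ has the largest possible $|\det V|$. By Cramer's rule every $v_k$ is a combination of these columns with coefficients in $[-1,1]$. Hence \eqref{eq:frame} gives $c|\theta|^2\le nd\,|V^\top\theta|^2$, so $\|V^{-1}\|\le C\sqrt n\le Cs^{-1/2}$.

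Condition on all the coefficients except $X=(\xi_{k_1},\dots,\xi_{k_d})$. If $\rho\le s$, then $X$ is within distance $t=C\sqrt s$ of a fixed affine copy $\Sigma'$ of $\Sigma$. Cut $\R$ into $h$ intervals of $\nu$-measure $1/h$. Since $\nu$ is H\"older, we can take $h\ge ct^{-\alpha}$ with all these intervals longer than $t$. Then $X$ lies in a box that meets $\Sigma'$ or is adjacent to one that does. Each box has probability $h^{-d}$. By \eqref{eq:grid}, $\PP(\rho\le s)\le Ch^{-D}\le Cs^{\alpha D/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:as}}\label{s:as}
Set
\[
\beta=\frac1{4m+6},\qquad b=(m+2)\dim\cZ,
\]
and fix $D\ge2b+2m+3$. Fix $\kappa\ge2$ and let $K$ be given by Proposition \ref{p:bezout} for $\epsilon=\beta/(2\kappa)$. We write $|\cdot|$ for the measure of a subset of $\cF$ or $\cZ$, and we define
\begin{gather*}
Z(e)=\#\bigl(\Cr(u^L_e)\cap B_1\bigr),\qquad H(e)=1+\|u_e^L\|_{C^K(B_2)},\\
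\rho_*(e)=\min\bigl(1,\min_{y\in B_1}\rho(e,y)\bigr),\qquad W(s)=\bigl|\{(e,y)\in\cZ;\ \rho(e,y)\le s\}\bigr|.
\end{gather*}
These quantities satisfy three deterministic inequalities:
\begin{gather}
\frac{\#\Cr(u^L)}n\le C\int_\cF Z\,de,\label{eq:d1}\\
Z^\kappa\le C(H/\rho_*)^{\beta/2}\le C\bigl(H^2+\rho_*^{-\beta}\bigr),\label{eq:d2}\\
|\{\rho_*\le s\}|\le s^2\int_\cF H^2de+Cs^{-2m}W(2s),\qquad0<s<1.\label{eq:d3}
\end{gather}
The first holds because a critical point is counted by all the frames based within distance $1/L$ of it. The second is Proposition \ref{p:bezout}. For the third, suppose that $\rho_*(e)\le s$ and $H(e)\le1/s$. Then $\rho(e,\cdot)$ is $C/s$-Lipschitz, so it is at most $2s$ on a ball of radius $cs^2$ in $B_2$.

\medskip
\noindent{\bf Step 1.} \emph{Almost surely, for all large $L$ we have $W(s)\le Cs^{2m+1}$ whenever $s\ge L^{-\beta}$.}

Since $W$ is monotone and bounded, it suffices to treat the $O(\log L)$ powers of $2$ in $[L^{-\beta},1]$. By mollification we obtain a smooth $\Phi:\R^d\to[0,1]$ that equals $1$ where $\dist(\cdot,\Sigma)\le s$, vanishes where $\dist(\cdot,\Sigma)>2s$, and has first and second derivatives $O(s^{-2})$. Then $W(s)\le G:=\int_\cZ\Phi(J)$. By Lemma \ref{l:anti}(a),
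\[
\E(G\mid\cG)\le Cs^{D-1}+Y,\qquad Y:=\int_\cZ\I_{\Omega(e,y)} .
\]
By Markov's inequality, $Y\le L^{-1}\le s^{2m+1}$ outside an event of probability $CLe^{-cL}$. In view of \eqref{eq:S3}, Lemma \ref{l:conc} applies, conditionally on $\cG$, to the variables $\varepsilon_k\zeta_k$. It gives
\[
\PP\bigl(G>\E(G\mid\cG)+s^{2m+1}\bigr)\le2\exp(-cns^{4m+6})\le2e^{-cn/L}\le 2e^{-c'L}.
\]
The claim follows from the Borel--Cantelli lemma.

\medskip
\noindent{\bf Step 2.} \emph{Almost surely, for all large $L$ we have $\rho_*\ge L^{-1/2}$ everywhere on $\cF$.}

By \eqref{eq:lln} we may assume $\sum_{k<n}\xi_k^2\le2n$. Then \eqref{eq:S2} gives $n^{-1/2}\|u^L\|_{C^j(M)}\le C_jL^{j+m}$, so $J$ is $CL^{m+1}$-Lipschitz on $\cZ$. If $\rho_*<L^{-1/2}$ somewhere, then $\rho\le2L^{-1/2}$ on a ball of radius $cL^{-m-2}$ in $\cZ$, and thus $W(2L^{-1/2})\ge cL^{-b}$. By Lemma \ref{l:anti}(a) and Markov's inequality, this last event has probability at most $CL^{b-(D-1)/2}\le CL^{-m-1}$, which is summable.

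\medskip
\noindent{\bf Step 3.} \emph{Uniform integrability.}
By \eqref{eq:S3} and \eqref{eq:lln}, a.s.\ $\int H^2de\le C$ for large $L$. Step 1 and \eqref{eq:d3} then give $|\{\rho_*\le s\}|\le Cs$ for $s\ge L^{-\beta}$. As $\beta<1$, the integral of $\rho_*^{-\beta}$ over $\{\rho_*>L^{-\beta}\}$ is bounded. By Step 2, the integral over the complement is at most $L^{\beta/2}\cdot CL^{-\beta}$. Hence \eqref{eq:d2} implies
\begin{equation}\label{eq:UI}
\limsup_{L\to\infty}\int_\cF Z^\kappa de<\infty\quad\text{a.s.}
\end{equation}
In particular $\#\Cr(u^L)=O(n)$ a.s., by \eqref{eq:d1}.

\medskip
\noindent{\bf Step 4.} \emph{Passage to the limit.}
Fix an outcome for which Lemma \ref{l:SZ} and \eqref{eq:UI} hold. Let $\varphi$ be a bounded, uniformly continuous test function. Let $\chi\ge0$ be a continuous radial function with integral $1$, supported in the interior of $B_1$. For $f\in C^2(B_1)$ put
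\[
\Theta(p,f)=\sum_{y\in\Cr(f)}\chi(y)\varphi\bigl(p,f(y),\ind y\bigr)
\]
if $\Cr(f)$ is finite, and $\Theta(p,f)=0$ otherwise. By the implicit function theorem, $\Theta$ is continuous at $(p,f)$ if all the critical points of $f$ are nondegenerate. This is a.s.\ the case for $F$, by \cite[Prop.~6.5]{AW}. Since $|\Theta(p,u_e^L)|\le CZ(e)$, we obtain
\[
\int_\cF\Theta(p,u^L_e)de\to\int_M\E\,\Theta(p,F)\,|dV_g(p)|.
\]
Exchanging the sum and the integral, we see that the left-hand side equals
\[
L^{-m}\sum_{p'\in\Cr(u^L)}\Bigl(\varphi\bigl(p',u^L(p')/\sqrt n,\ind p'\bigr)+o(1)\Bigr)=s_m\int\varphi\,d\mu^L+o(1).
\]
To evaluate the right-hand side, note that $\nabla F(0)$ is independent of $(F(0),\Hess F(0))$, and that at any point
\begin{gather*}
\E F^2=1,\qquad\E(F_iF_j)=-\E(FF_{ij})=\frac{\delta_{ij}}{m+2},\\
\E(F_{ij}F_{kl})=\frac{\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{(m+2)(m+4)}.
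\end{gather*}
By Gaussian regression, given $F(0)=t$ the Hessian has the law of $A_t/\sqrt{(m+2)(m+4)}$. The Kac--Rice formula \cite[Ch.~6]{AW} gives
\begin{equation}\label{eq:KRF}
\E\,\Theta(p,F)=s_m\sum_{i=0}^m\int_\R\varphi(p,t,i)q_i(t)dt .
\end{equation}
Hence $\int\varphi\,d\mu^L\to\int\varphi\,d\mu^\infty$.\qed

\subsection{Proof of Theorem \ref{th:mean}: H\"older laws}\label{s:suff}
Assume (i). We keep the notation of Subsection \ref{s:as}, and take $D$ so large that also $\alpha(D-1)/(2m)\ge2m+1$. By Lemma \ref{l:anti}(b), $\E\,W(s)\le Cs^{2m+1}$ for all $s>0$. By \eqref{eq:S3}, $\E\int H^2de\le C$. So \eqref{eq:d3} gives $\E|\{\rho_*\le s\}|\le Cs$ for all $s>0$, and therefore $\E\int\rho_*^{-\beta}de\le C$. From \eqref{eq:d1} and \eqref{eq:d2} we deduce
\[
\E\bigl(\#\Cr(u^L)/n\bigr)^\kappa\le C_\kappa
\]
for every $\kappa\ge2$. Together with Theorem \ref{th:as}, this proves the convergence in $p$-th mean, and hence (ii). Clearly (ii) implies (iii).

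\subsection{Proof of Theorem \ref{th:mean}: the remaining laws}\label{s:nec}
Assume that $\nu$ is not H\"older. We show that (iii) fails. There are intervals $I_j$ of lengths $t_j^2\to0$ with $\nu(I_j)=t_j^{o(1)}$. Pick $a_j\in I_j$. Passing to a subsequence, we have either $|a_j|\le t_j$ for all $j$, or $|a_j|>t_j$ for all $j$. After doubling $t_j$ in the first case, we arrive at one of the following:
\[
\text{(A)}\quad\PP(|\xi|\le t_j)=t_j^{o(1)};\qquad\qquad\text{(B)}\quad\PP(|\xi/a_j-1|\le t_j)=t_j^{o(1)}.
\]

Let $\T=\R/2\pi\mathbb Z$. On $\T^m$, with coordinates $x\in\T$ and $y\in\T^{m-1}$, consider the metrics
\[
g_Q=Q(x)(dx^2+dy_1^2)+\sum_{i\ge2}dy_i^2,\qquad\Delta=-Q^{-1}(\partial_x^2+\partial_{y_1}^2)-\sum_{i\ge2}\partial_{y_i}^2 .
\]
Rescaling a metric multiplies all the eigenvalues by one constant and all the eigenfunctions by another, so we need not normalize the volume. Critical points will be produced by the next lemma.

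\begin{lemma}\label{l:count}
Let $N\to\infty$ along a sequence. Let $\epsilon\ne0$, $\eta>0$, an interval $I$ with $|I|\ge N^{-1/2}$, and a $C^2$ function $f$ on $I\times\{|y|\le\eta\}$ depend on $N$. Suppose that, uniformly,
\begin{gather*}
f_x=\epsilon N^{-1}(\sin Nx+o(1)),\qquad f_{xx}=\epsilon(\cos Nx+o(1)),\qquad|f_{xy}|^2=o(|\epsilon|),\\
f_{yy}=\pm\one_{m-1}+o(1),\qquad f_y(x,0)=o(\eta).
\end{gather*}
Then, for large $N$, $f$ has at least $cN^{1/2}$ nondegenerate critical points.
\end{lemma}

\begin{proof}
By the last two conditions, the equation $f_y=0$ defines a continuous curve $y=y(x)$, $x\in I$. Along it $f_x$ has a zero between any two consecutive extrema of $\sin Nx$. At such a zero $|\cos Nx|=1+o(1)$, so the Schur complement $f_{xx}-f_{xy}f_{yy}^{-1}f_{yx}$ does not vanish.
\end{proof}

\noindent{\bf Case (A).} Passing to a subsequence, we can assume
\[
N_j:=t_j^{-1/j}\ge4^{j+1},\qquad\PP(|\xi|\le t_j)\ge t_j^{1/j^2}=N_j^{-1/j}.
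\]
Take $\chi\in C_0^\infty(1,2)$ equal to $1$ on $[\frac54,\frac74]$, and define on $[-\pi,\pi]$
\[
\phi(x)=1+\sum_{j\ge j_0}\sqrt{t_j}\,\chi(2^jx)\cos N_jx .
\]
The $C^r$ norm of the $j$-th term is $O(N_j^{r-j/2})$, so $\phi$ is smooth on $\T$. If $j_0$ is large, then $\phi>0$ and $Q:=1-\phi''/\phi>0$. The function $\Psi=\phi(x)\prod_i\cos y_i$ is an eigenfunction of $g_Q$ with eigenvalue $m-1$. Choose an eigenbasis containing a multiple of it, and fix $L$ with $L^2\ge m-1$.

We have $\PP(|\xi|\ge1)>0$. So, with probability at least $cN_j^{-n/j}$, the coefficient of this basis element has modulus $\ge1$ and all the others have modulus $\le t_j$. In that event $u^L$ is a nonzero multiple of $\Psi+O_{C^2}(t_j)$. Lemma \ref{l:count} applies with $N=N_j$, $I=2^{-j}[\frac54,\frac74]$, $\epsilon=-\sqrt{t_j}N_j^2$ and $\eta=t_j^{1/4}$. The expected number of nondegenerate critical points is thus at least $cN_j^{1/2-n/j}$ for all large $j$. Hence it is infinite.

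\medskip
\noindent{\bf Case (B).} Now it is the sum $\sum_{k<n}\Psi_k$ that must have many critical points. We use smooth, positive, \emph{even} functions $Q$.

Let $k$ run through representatives of $\mathbb Z^{m-1}/\pm1$. The problem
\begin{equation}\label{eq:SL}
-\phi''+k_1^2\phi=\lambda Q\phi\quad\text{on }\T
\end{equation}
has simple spectrum on even functions and on odd functions. We label its eigenfunctions $\phi_\iota$ by $k$, the parity and the rank of $\lambda$. We normalize them in $L^2(\T^m,g_Q)$, with $\phi_\iota(0)>0$ in the even case and $\phi'_\iota(0)>0$ in the odd case. To each label with $k\ne0$ attach a phase $\theta_\iota\in\T$. The functions
\[
\phi_\iota(x)\quad(k=0),\qquad\sqrt2\,\phi_\iota(x)\cos\bigl(k\cdot y+\theta_\iota\pm\tfrac\pi4\bigr)\quad(k\ne0)
\]
form an eigenbasis, with eigenvalues $\lambda+\sum_{i\ge2}k_i^2$. The two functions with the same label add up to $2\phi_\iota(x)\cos(k\cdot y+\theta_\iota)$.

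Let $\mathcal E(Q,\theta,L)$ be the expected number of nondegenerate critical points of $u^L$ in this basis, divided by $n$. Suppose that $L^2$ is not an eigenvalue. By the min-max principle, the finite set of labels occurring in $u^L$ is locally constant as $Q$ varies in the $C^0$ topology, and each $\phi_\iota$ varies continuously in $C^2$. Nondegenerate critical points are stable, so Fatou's lemma shows that $\mathcal E(\cdot,\theta,L)$ is lower semicontinuous at $Q$.

\begin{lemma}\label{l:step}
Suppose that $Q$, an integer $r\ge1$ and finitely many phases are given. Then there exist $L\ge r$, values of the other phases, and $Q'$ arbitrarily close to $Q$ in $C^r$, such that $L^2$ is not an eigenvalue of $g_{Q'}$ and $\mathcal E(Q',\theta,L)>r$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $K=2r+7$, and let $f$ be the sum of the basis functions of $g_Q$ with eigenvalues $\le L^2$. We claim that for every large $L$ the free phases can be chosen so that
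\begin{equation}\label{eq:flat}
f(x,y)=\tfrac12|y|^2+O\bigl(|(x,y)|^{K+1}\bigr)\quad\text{near the origin.}
\end{equation}
Fix a frame $e$ at the origin. Condition \eqref{eq:flat} says that $j_0^K(f-\frac12|y|^2)_e=0$, and this can be written as
\[
S(\theta):=\sum_{\iota\text{ free}}\bigl(v_\iota\cos\theta_\iota+v'_\iota\sin\theta_\iota\bigr)=z_L .
\]
Here $v_\iota,v'_\iota\in\cP_K$ have size $O(L^{-1/2})$ by \eqref{eq:S2}, and $z_L$ collects all the other terms.

The vectors $z_L$ are bounded. Indeed, $\frac12|y|^2$ and the terms with prescribed phases contribute $o(1)$. When $k=0$, the energy $E=(\phi')^2+\lambda Q\phi^2$ satisfies $|E'|\le CE$ and $\int E\le C\lambda$. So $E\le C\lambda$, and \eqref{eq:SL} gives $\|\phi\|_{C^j}\le C_jL^j$. There are $O(L)$ such terms, and each contributes $O(n^{-1/2})=O(L^{-1})$.

Now choose the free phases independently and uniformly. The covariance of $S$ is the sum of $vv^\top$ over the rescaled jets $v$ of the basis functions with a free phase. By the bounds just proved, the remaining basis functions would add $o(1)$ to this sum. So \eqref{eq:S1} and Lindeberg's theorem show that $S$ converges in law to a nondegenerate Gaussian vector.

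The characteristic function of $S$ at $\omega$ is $\prod_\iota J_0(w_\iota)$, where $J_0$ is the Bessel function and $w_\iota^2=\langle v_\iota,\omega\rangle^2+\langle v'_\iota,\omega\rangle^2$. We have $|J_0(w)|\le(1+cw^2)^{-1/4}$ and $\sum w_\iota^2\ge c_1|\omega|^2$. For any fixed $\delta>0$ and large $L$ we also have $w_\iota^2\le\delta|\omega|^2$. By the concavity of the logarithm,
\[
\prod_\iota|J_0(w_\iota)|\le(1+c\delta|\omega|^2)^{-c_1/(4\delta)},
\]
and this is integrable if $\delta$ is small. Hence $S$ has a continuous density, which converges uniformly to a Gaussian density. For large $L$ the density is positive at $z_L$. Thus $z_L$ lies in the range of $S$, since this range is compact. This proves the claim.

\smallskip
{\bf Step 2.} Fix such $L\ge r$ and such phases, with $L^2$ not an eigenvalue of $g_Q$. In this step the constants may depend on $L$. For a large integer $N$ put
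\[
\epsilon=N^{-r-1},\qquad Q_N=(1+\epsilon\cos Nx)Q,
\]
so that $Q_N\to Q$ in $C^r$. Let $\phi$ be one of the $\phi_\iota$ occurring in $f$, let $h=\lambda Q\phi$, and set
\[
\tilde\phi=\phi+\epsilon N^{-2}h\cos Nx-2\epsilon N^{-3}h'\sin Nx .
\]
This function has the parity of $\phi$, and $\tilde\phi''=\phi''-\epsilon h\cos Nx+O(\epsilon N^{-2})$. Therefore
\[
-\tilde\phi''+k_1^2\tilde\phi-\lambda Q_N\tilde\phi=O(\epsilon N^{-2})\ \text{ uniformly},\qquad\|\tilde\phi\|_{L^2(g_{Q_N})}=1+O(\epsilon N^{-2}).
\]
In each parity class the eigenvalues for $Q_N$ converge to the simple eigenvalues for $Q$. By the spectral theorem, the eigenpair $(\lambda_N,\phi_N)$ for $Q_N$ with the same label satisfies $|\lambda_N-\lambda|+\|\pm\phi_N-\tilde\phi\|_{L^2}=O(\epsilon N^{-2})$. The differential equation upgrades the $L^2$ norm to $H^2$, hence to $C^1$, and then to $C^2$. The normalization at $x=0$ forces the sign $+$.

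Summing over the labels, we find that the sum $f_N$ of the basis functions of $g_{Q_N}$ with eigenvalues $\le L^2$ is
\begin{equation}\label{eq:fN}
f_N=f+\epsilon N^{-2}G\cos Nx-2\epsilon N^{-3}G_x\sin Nx+O_{C^2}(N^{-r-3}),
\end{equation}
where $G=-(f_{xx}+f_{y_1y_1})$. On the set $|x|,|y|\le N^{-1/2}$, \eqref{eq:flat} gives $f=\frac12|y|^2+O_{C^2}(N^{-r-3})$ and $G=-1+o(1)$. So every function of the form \eqref{eq:fN} satisfies the hypotheses of Lemma \ref{l:count} on this set.

Take $N=\lfloor t_j^{-1/(r+3)}\rfloor$. As $n$ is fixed, (B) shows that with probability $N^{-o(1)}$ all the $n$ coefficients, divided by $a_j$, are within $N^{-r-3}$ of $1$. In that event $u^L/a_j$ has the form \eqref{eq:fN}. Hence $\mathcal E(Q_N,\theta,L)\ge N^{1/2-o(1)}\to\infty$ as $j\to\infty$.
\end{proof}

We now iterate, inside the set of smooth even functions. Start with $Q_0=1$ and its closed $C^0$ ball $\mathcal B_0$ of radius $\frac12$. At stage $r$ apply Lemma \ref{l:step} to $Q_{r-1}$ and to the phases fixed so far. We obtain $L_r\ge r$, a function $Q_r$ in the interior of $\mathcal B_{r-1}$, and finitely many new phases, which we fix. By semicontinuity there is a closed $C^r$ ball $\mathcal B_r\subset\mathcal B_{r-1}$, centered at $Q_r$ and of radius at most $2^{-r}$, on which $\mathcal E(\cdot,\theta,L_r)>r$.

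The sequence $Q_r$ converges in $C^\infty$ to a positive even function $Q$ that lies in all the balls. For the metric $g_Q$ and the phases constructed we have $\mathcal E(Q,\theta,L_r)\to\infty$. Thus (iii) fails, and Theorem \ref{th:mean} is proved.\qed

\subsection{Proof of Theorem \ref{th:rate}}\label{s:rate}
Define $\Lambda$ by $n=s_m\Lambda^m$. By \eqref{eq:weyl}, $\Lambda=L+O(1)$. Using $\Lambda$ in place of $L$ absorbs the remainder in Weyl's law.

\begin{lemma}\label{l:riesz}
For $j=1,2$ we have $\displaystyle\frac1{n\Lambda^{2j}}\sum_{k<n}\lambda_k^j=\frac m{m+2j}+O(L^{-2})$.
\end{lemma}

\begin{proof}
Let $\cN(t)=\#\{k;\ \sqrt{\lambda_k}\le t\}$ and $r(t)=\cN(t)-s_mt^m$. We first recall why
\begin{equation}\label{eq:riesz}
\int_0^Lr(t)dt=O(L^{m-1}).
\end{equation}
Let $\varrho$ be an even Schwartz function whose Fourier transform equals $1$ near $0$ and has small support. By Duistermaat and Guillemin \cite[\S2]{DG}, the function $\varrho*d\cN$ decays rapidly at $-\infty$ and has an expansion $\sum_{i\ge0} c_it^{m-1-i}$ at $+\infty$, where $c_i$ is the residue of $\sum_{k\ge1}\lambda_k^{-z/2}$ at $z=m-i$. This zeta function is regular at $m-1$ and at $0$, so $c_1=c_m=0$. Hence $\varrho*\cN(t)=s_mt^m+O(t^{m-2})$ for $t\ge1$. The function $\vartheta=t_+-\varrho*t_+$ decays rapidly, so \eqref{eq:weyl} gives
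\[
\int_{-\infty}^L(\cN-\varrho*\cN)\,dt=\sum_k\vartheta\bigl(L-\sqrt{\lambda_k}\bigr)=O(L^{m-1}).
\]
This proves \eqref{eq:riesz}. Two integrations by parts now yield
\[
\sum_{k<n}\lambda_k^j=\int_0^Lt^{2j}d(s_mt^m)+L^{2j}r(L)+O(L^{m+2j-2}).
\]
Since $r(L)=s_m(\Lambda^m-L^m)$ and $\Lambda-L=O(1)$, the middle term equals $\int_L^\Lambda t^{2j}d(s_mt^m)$ up to $O(L^{m+2j-2})$. The lemma follows.
\end{proof}

For a frame $e$ at $p$ let $\Gamma(e)$ be the covariance of the Gaussian vector
\[
(U,V,H)=n^{-1/2}\bigl(u^L(p),\ \Lambda^{-1}\nabla u^L(p),\ \Lambda^{-2}\Hess u^L(p)\bigr),
\]
written in that frame. Let $\Gamma_0$ be the covariance of $(F,\nabla F,\Hess F)$ at $0$, which is nondegenerate. The estimates of \cite{Ho,Xu}, as stated in \cite[Lemma 2.2]{N1}, say that $\Gamma(e)=\Gamma_0+O(L^{-1})$ uniformly in $e$. Denote by $p_\Gamma$ the centered Gaussian density with covariance $\Gamma$, and set
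\[
R(\Gamma)(t)=\int|\det H|\,p_\Gamma(t,0,H)\,dH .
\]
Near $\Gamma_0$ this is a smooth function of $\Gamma$ with values in $L^1(\R)$. By the Kac--Rice formula, $\E(\tau^L)$ has density $s_m^{-1}\int_\cF R(\Gamma(e))de$. By \eqref{eq:KRF}, $C_m\sigma_m$ has density $s_m^{-1}R(\Gamma_0)$. We expand $R$ about the average $\bar\Gamma=\int_\cF\Gamma(e)de$. The linear term integrates to zero, so
\[
\int_\cF R(\Gamma(e))de=R(\bar\Gamma)+O(L^{-2})\quad\text{in }L^1(\R).
\]
It remains to show that $\bar\Gamma=\Gamma_0+O(L^{-2})$.

The covariance $\bar\Gamma$ is $O(m)$-invariant. Under it, therefore, $V$ is uncorrelated with $(U,H)$, and the covariance of $H$ depends linearly on $\E(\tr H)^2$ and $b:=\E(H_{11}H_{22}-H_{12}^2)$. Integration by parts on $M$ and Bochner's formula give
\begin{gather*}
\E U^2=1,\qquad\E(V_iV_j)=-\E(UH_{ij})=a\delta_{ij},\qquad ma=\frac1{n\Lambda^2}\sum_{k<n}\lambda_k,\\
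\E(\tr H)^2=\frac1{n\Lambda^4}\sum_{k<n}\lambda_k^2,\qquad m(m-1)b=\frac1{n\Lambda^4}\sum_{k<n}\int_M\mathrm{Ric}(\nabla\Psi_k,\nabla\Psi_k).
\end{gather*}
The covariance $\Gamma_0$ has the same form, with $ma=\frac m{m+2}$, $\E(\tr H)^2=\frac m{m+4}$ and $b=0$. Lemma \ref{l:riesz} and the evident bound $b=O(L^{-2})$ give $\bar\Gamma=\Gamma_0+O(L^{-2})$. This proves the upper bound.

Now let $M$ be the round sphere, with curvature $K_0>0$. Its isometries act transitively on $\cF$, so $\Gamma(e)=\bar\Gamma$, and $b=K_0a\Lambda^{-2}$. For any covariance $\Gamma$ of the above form, the matrix $X=H+aU\one_m$ is independent of $(U,V)$, and
\[
\sqrt{2\pi}\,e^{t^2/2}R(\Gamma)(t)=(2\pi a)^{-m/2}\,\E\bigl|\det(at\one_m-X)\bigr| .
\]
If we drop the absolute value we obtain the polynomial
\[
P(\Gamma)(t)=\Bigl(\frac a{2\pi}\Bigr)^{m/2}\Bigl(t^m+\binom m2\Bigl(\frac b{a^2}-1\Bigr)t^{m-2}+\cdots\Bigr).
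\]
The difference between the two expressions is a Gaussian integral over a subset of $\{\|X\|\ge at\}$. So it tends to $0$ as $t\to+\infty$, together with its first derivatives in $\Gamma$.

Suppose that $\|R(\bar\Gamma)-R(\Gamma_0)\|_{L^1}=o(L^{-2})$ along a sequence. Along a subsequence $L^2(\bar\Gamma-\Gamma_0)$ has a limit $\dot\Gamma$, for which $\dot b=K_0/(m+2)\ne0$. The derivative of $R$ at $\Gamma_0$ in the direction $\dot\Gamma$ vanishes. The corresponding derivative of $P$ is then a polynomial that tends to $0$ at $+\infty$, so it is zero. Its coefficient of $t^m$ gives $\dot a=0$, and then its coefficient of $t^{m-2}$ gives $\dot b=0$. This is a contradiction.\qed

\appendix

\section{Proof of Proposition \ref{p:bezout}}\label{a:bezout}

For $\ell\ge1$ and $P\in\cP_{\ell+1}$ consider the linear map
\[
T_P:\cP_\ell^m\to\cP_\ell,\qquad T_P(a_1,\dots,a_m)=j_0^\ell\Bigl(\sum_ia_i\partial_iP\Bigr).
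\]
By its corank we mean the codimension of its image. Let $\Sigma_\ell$ be the set of those $P$ for which the corank is at least $\ell+1$. It is a real algebraic cone. The next lemma is a form of Tougeron's theorem; we include the short proof.

\begin{lemma}\label{l:codim}
The codimensions of the sets $\Sigma_\ell$ are unbounded.
\end{lemma}

\begin{proof}
Let $\mathfrak m\subset\R[z]$ be the ideal of the origin, let $I_P=(\partial_1P,\dots,\partial_mP)$, and put $c_j(P)=\dim\R[z]/(I_P+\mathfrak m^j)$. The number $c_{\ell+1}(P)$ depends only on $j_0^{\ell+1}P$, and for $P\in\cP_{\ell+1}$ it is the corank of $T_P$. If $I_P+\mathfrak m^j=I_P+\mathfrak m^{j+1}$, then multiplying by $\mathfrak m$ and adding $I_P$ gives the same equality for $j+1$. So the sequence $c_j$, which starts at $c_0=0$, increases strictly until it becomes constant. In particular, $c_{\ell+1}\le\ell$ implies $c_j\le\ell$ for all $j$. Hence for $\ell'>\ell$ the truncation $\pi:\cP_{\ell'+1}\to\cP_{\ell+1}$ maps $\Sigma_{\ell'}$ into $\Sigma_\ell$.

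Take $\ell'=(\ell+1)^m$. For $P\in\cP_{\ell+1}$ put $P'=P+\sum_iz_i^{\ell+2}$. Modulo $I_{P'}$, each $z_i^{\ell+1}$ equals a polynomial of degree $\le\ell$. Thus $\R[z]/I_{P'}$ is spanned by the $\ell'$ monomials with all exponents $\le\ell$, and $P'\notin\Sigma_{\ell'}$. So $\Sigma_{\ell'}$ meets every fiber of $\pi$ in a proper algebraic subset. It follows that $\codim\Sigma_{\ell'}\ge\codim\Sigma_\ell+1$.
\end{proof}

Fix $\ell$ such that $\Sigma:=\Sigma_\ell$ has codimension at least $D$. By homogeneity we may assume $\|f\|_{C^K(B_1)}=1$, where $K\ge\ell+2$ will be chosen at the end. Then $\|f\|_{C^{\ell+2}}\le1$ and $s\le C$.

\begin{lemma}\label{l:cluster}
There are $c,\gamma>0$, depending only on $m$ and $\ell$, with the following property. If $r=cs^\gamma$ and $\delta=r^{\ell+1}$, then every connected subset of $\{y\in B_1;\ |\nabla f(y)|\le\delta\}$ contains at most $\ell$ critical points of $f$.
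\end{lemma}

\begin{proof}
Let $\varsigma(P)$ be the distance, in operator norm, from $T_P$ to the maps of corank $\ge\ell+1$. This is a continuous semialgebraic function with zero set $\Sigma$. By {\L}ojasiewicz's inequality \cite[Cor.~2.6.7]{BCR}, on a fixed ball it is bounded below by a multiple of a power of $\dist(P,\Sigma)$. Thus
\begin{equation}\label{eq:loj}
\varsigma(j_y^{\ell+1}f)\ge c_1s^\gamma,\qquad y\in B_1.
\end{equation}

Let $r\le1$, and let $y_0,\dots,y_\ell\in B_1$ be distinct points within distance $r$ of $y_0$. Translate the coordinates so that $y_0=0$, and put $P=j_0^{\ell+1}f$. The Kergin interpolant of a function $h$ is
\[
\mathcal Kh(z)=\sum_{j=0}^\ell\int_{\Delta_j}D^jh(t_0y_0+\dots+t_jy_j)(z-y_0,\dots,z-y_{j-1})\,dt,
\]
where $\Delta_j$ is the standard simplex, with mass $1/j!$. It belongs to $\cP_\ell$ and agrees with $h$ at the points $y_j$; see \cite{MM}. The formula shows that $|\mathcal Kh-j_0^\ell h|\le Cr\|h\|_{C^{\ell+1}}$. Hence the map $T'(a)=\mathcal K(\sum_i a_i\partial_if)$ satisfies $\|T'-T_P\|\le Cr$. The polynomials
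\[
E_j(z)=\prod_{i\ne j}\frac{\langle z-y_i,y_j-y_i\rangle}{|y_j-y_i|^2}\in\cP_\ell
\]
satisfy $E_j(y_i)=\delta_{ij}$. So the polynomials vanishing at all the $y_j$ form a subspace of codimension $\ell+1$. This subspace contains the image of
\[
T''(a)=T'(a)-\sum_j\Bigl(\sum_ia_i(y_j)\partial_if(y_j)\Bigr)E_j .
\]
Therefore $\varsigma(P)\le\|T''-T_P\|\le C'r$ in each of the following situations:
\begin{enumerate}
\item all the $y_j$ are critical points of $f$, so that $T''=T'$;
\item $|y_i-y_j|\ge r/\ell$ for $i\ne j$, so that $|E_j|\le Cr^{-\ell}$, and $|\nabla f(y_j)|\le r^{\ell+1}$ for all $j$.
\end{enumerate}
If $r=cs^\gamma$ with $c$ small, both situations contradict \eqref{eq:loj}.

Let $Y$ be a connected set as in the statement and let $y_0\in Y$. If $Y$ were not contained in the ball of radius $r$ about $y_0$, it would contain points $y_j$ with $|y_j-y_0|=jr/\ell$. This is situation (2). So $Y$ lies in that ball. Since (1) is impossible, $Y$ contains at most $\ell$ critical points.
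\end{proof}

Put $\varrho=c_K\delta^{1/(K-1)}$ and cover $B_1$ by $C\varrho^{-m}$ closed balls of radius $\varrho$ with centers in $B_1$. Let $B$ be one of them, and let $V$ be the Taylor polynomial of degree $K-2$ of $\nabla f$ at its center. If $c_K$ is small, then $|\nabla f-V|\le\delta/2$ on $B\cap B_1$. The set
\[
B\cap B_1\cap\{|V|^2\le\delta^2/4\}
\]
contains all the critical points of $f$ in $B\cap B_1$, and $|\nabla f|\le\delta$ on it. By (BPR) it has at most $C_K$ connected components. By Lemma \ref{l:cluster}, each contains at most $\ell$ critical points. Hence
\[
\#\bigl(\Cr(f)\cap B_1\bigr)\le C_K'\varrho^{-m}\le C_K''s^{-\gamma m(\ell+1)/(K-1)} .
\]
Since $\gamma$ does not depend on $K$, we can choose $K$ so that $\gamma m(\ell+1)/(K-1)\le\epsilon$.\qed

\section{Concentration of spatial averages}

\begin{lemma}\label{l:conc}
Let $(\cZ,dz)$ be a finite measure space, and let $v_0,\dots,v_{n-1}:\cZ\to\R^d$ satisfy
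\[
\int_\cZ\Bigl|\sum_ka_kv_k\Bigr|^2dz\le\frac{C_0|a|^2}n,\qquad a\in\R^n.
\]
Let $\Phi:\cZ\times\R^d\to\R$ be bounded, measurable, and $C^2$ in the second variable, with first and second derivatives bounded by $B$. Put $G(a)=\int_\cZ\Phi\bigl(z,\sum_ka_kv_k(z)\bigr)dz$. If $X$ has independent coordinates with values in $[-T,T]$, then
\[
\PP\bigl(|G(X)-\E G(X)|>t\bigr)\le2\exp(-cnt^2/B^2),\qquad t>0,
\]
where $c$ depends only on $C_0$, $T$, $d$ and the mass of $\cZ$.
\end{lemma}

\begin{proof}
For $a'\in\R^n$ we have $|\langle\nabla G,a'\rangle|\le CB\int|\sum a'_kv_k|\le CB|a'|/\sqrt n$, so $|\nabla G|^2\le CB^2/n$. Also $|\partial_k^2G|\le CB\int|v_k|^2\le CB/n$. Let $a\in[-T,T]^n$, and let $G_k(a)$ be the infimum of $G$ as the $k$-th coordinate varies in $[-T,T]$. By Taylor's formula,
\[
\sum_k\bigl(G(a)-G_k(a)\bigr)^2\le\sum_k\Bigl(2T|\partial_kG(a)|+\frac{CB}n\Bigr)^2\le v:=\frac{C'B^2}n .
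\]
By \cite[Thm.~6.7]{BLM}, such a bound implies $\PP(G(X)-\E G(X)>t)\le e^{-t^2/(2v)}$. The same argument applies to $-G$.
\end{proof}

\end{document}
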